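\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf On the existence of an exponential attractor for the degenerate parabolic $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Dirichlet problem for $u_t-\Delta_pu=F(x,u)$, $p>2$, in a bounded domain of $\R^d$. Its global attractor is known to be infinite dimensional for some $F$. We prove that it has a finite fractal dimension, and that an exponential attractor exists, if $\partial_uF<0$ at those critical points of equilibria where both $F$ and $\nabla_xF$ vanish. This covers $F=f(u)+g(x)$ whenever $g$ has no critical points. For $d=1$ and $F=f(u)$ with simple zeros the condition is also necessary. In the infinite dimensional case $F=f(u)$, $f(0)=0<f'(0)$, we show that the Kolmogorov $\e$-entropy of the attractor has the exact order $\e^{-d(p-2)/p}$ in every $L^q$, $1\le q\le\infty$. The proofs rest on the method of $l$-trajectories.
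\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 35B41, 35K92, 37L30

\section{Introduction}

Efendiev and \^Otani found that attractors of equations with the $p$-Laplacian can have a Kolmogorov entropy that grows like a power of $1/\e$, a behaviour ``which is not observed for non-degenerate parabolic equations'' \cite{EO11}. Such attractors are infinite dimensional. Two questions arise: when is the dimension finite in spite of the degeneracy, and what is the true order of the entropy when it is not?

The difficulty is that the difference of two solutions is not smoothed where their gradients vanish. This set is not known in advance, it moves in time, and it may have interior points. Our aim is to overcome this difficulty by the method of $l$-trajectories, and so to give a general criterion for the first question and a sharp answer to the second.

Let $\Om\subset\R^d$, $d\ge1$, be a bounded domain with smooth boundary, and let $p>2$. We consider the equation
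\begin{equation}\label{eq}
u_t-\Delta_pu=F(x,u)\quad\text{in }\Om,\qquad \Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u),
\end{equation}
with $u=0$ on $\partial\Om$ and $u(\cdot,0)=u_0$. Throughout, $F=F(x,s)$ satisfies
\begin{equation}\label{F}
F\in C^1(\R^d\times\R),\qquad F_s\le L\quad\text{on }\bar\Om\times\R
\end{equation}
for some $L>0$. Let $\cE$ be the set of equilibria. They belong to $C^1(\bar\Om)$, and we put
\[
Z=\big\{(x,s):\ x\in\bar\Om,\ F(x,s)=0,\ \nabla_xF(x,s)=0,\ \exists\,\psi\in\cE:\ \psi(x)=s,\ \nabla\psi(x)=0\big\}.
\]
Our main result (Theorem \ref{main}) says that the global attractor $\cA$ has a finite fractal dimension, and lies in an exponential attractor, whenever
\begin{equation}\label{H}
F_s<0\quad\text{on }Z.\tag{H}
\end{equation}
The set $Z$ is often empty, and this can often be seen without knowing the equilibria. Our second result (Theorem \ref{entropy}) says that the $\e$-entropy of $\cA$ in the uniform norm is always $O(\e^{-d(p-2)/p})$. This order is attained, even in $L^1$, if $F=f(u)$ and $f(0)=0<f'(0)$. For example, the attractor of
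\[
u_t-\Delta_pu=u-u^3+\delta x_1
\]
has entropy of exact order $\e^{-d(p-2)/p}$ for $\delta=0$, and a finite fractal dimension for every $\delta\ne0$.

The existence of $\cA$ is classical, cf.\ \cite{Temam,TY}. For the porous medium equation, which degenerates only where $u=0$, Efendiev and Zelik \cite{EZ} proved finite dimensionality when the reaction term makes the zero state linearly stable. They also gave infinite dimensional examples. See \cite{SS} for a recent extension. For the $p$-Laplacian, infinite dimensional attractors were constructed in \cite{EO07,EO11}, see also \cite{Ef}, and in \cite{Gess} for stochastic equations. Finite dimensionality is known for nondegenerate principal parts \cite{MP}, recently also with nonsmooth monotone reaction terms \cite{PPZ}. To our knowledge, the positive result of \cite{EZ} has had no counterpart for (\ref{eq}), where the degeneracy can occur at any level of $u$.

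The papers \cite{EO07,EO11} bound the entropy from above and below by powers of $1/\e$. We know of no determination of its order. Packing small compactly supported solutions leads to the lower exponent $d(p-2)/p$, while a bound of $\cA$ in $C^{1,\alpha}$ gives the upper exponent $d/(1+\alpha)$. As $|x|^{p/(p-1)}$ has a constant $p$-Laplacian, one cannot expect $\alpha>1/(p-1)$. Such regularity bounds therefore stop at the exponent $d(p-1)/p$.

The method of $l$-trajectories is due to M\'alek, Ne\v cas and Pra\v z\'ak \cite{MN,MP}. We follow the way in which {\L}ukaszewicz \cite{Luk} applied it to a flow with Tresca friction. There the troublesome term is removed from the energy inequality for differences by monotonicity. Compactness of short trajectories is then obtained with test functions that vanish where this term acts. Here the role of the frictional boundary is played by the critical set of an equilibrium.

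Unlike a piece of the boundary, the critical set can carry a part of the norm, and we have to show that this part decays. A similar splitting is used in \cite{EZ}, where the decay comes from the sign of $F_s$. Our new ingredient gives decay also where $F_s>0$. We compare one solution with a family of small translations and dilations of the other, and integrate the resulting energy inequalities over the family. Comparison with translates and with rescaled solutions is familiar from \cite{BN} and \cite{BC}. In the elliptic case, a nonvanishing right hand side was used to control the critical set in \cite{DS}.

The paper is organized as follows. Section \ref{s2} contains the variational formulation, and Section \ref{s3} the basic properties of solutions. In Section \ref{s4} we collect the tools from the theory of dynamical systems. We construct the exponential attractor in Section \ref{s5} and find the order of the entropy in Section \ref{s6}. Section \ref{s7} lists what remains open.

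\section{Variational formulation of the problem}\label{s2}

We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$, $(\cdot,\cdot)$ for the scalar product of $L^2(\Om)$, and $\|y\|_{C^1}=\max(\|y\|_\infty,\|\nabla y\|_\infty)$. Spatial integrals are taken over $\Om$ unless indicated otherwise. The field $A(\xi)=|\xi|^{p-2}\xi$ satisfies the well-known inequalities
\begin{equation}\label{mon}
\begin{aligned}
(A(\xi)-A(\zeta))\cdot(\xi-\zeta)&\ge c(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2\ge c|\xi-\zeta|^p,\\
|A(\xi)-A(\zeta)|&\le C(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|.
\end{aligned}
\end{equation}

\begin{problem}\label{P}
Given $u_0\in L^2(\Om)$, find $u\in C([0,\infty);L^2(\Om))$ such that:

\noindent (i) $u\in L^\infty(t_0,T;W_0^{1,p}(\Om)\cap L^\infty(\Om))$ and $u_t\in L^2(t_0,T;L^2(\Om))$ for $0<t_0<T$;

\noindent (ii) for almost all $t>0$ and all $\Theta\in W_0^{1,p}(\Om)$,
\[
(u_t,\Theta)+(A(\nabla u),\nabla\Theta)=(F(\cdot,u),\Theta);
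\]
\noindent (iii) $u(0)=u_0$.
\end{problem}

We shall use the following symmetry, in which $\gamma=p/(p-2)$.

\begin{lemma}\label{sym}
Let $u$ be a solution, $\kappa>0$, $h\in\R^d$, $s_0\in\R$, and let $\sigma(t)$ be of class $C^1$. Put $x'=\kappa x+h$ and
\[
U(x,t)=s_0+\kappa^{-\gamma}(u(x',t)-s_0)+\sigma(t).
\]
Then $U_t-\Delta_pU=\kappa^{-\gamma}F(x',u(x',t))+\sigma'(t)$ weakly in $\{x:x'\in\Om\}$.
\end{lemma}
\begin{proof}
We have $\Delta_pU(x,t)=\kappa^{p-\gamma(p-1)}(\Delta_pu)(x',t)$, and $p-\gamma(p-1)=-\gamma$.
\end{proof}

\section{Global in time solutions and their differences}\label{s3}

\begin{theorem}\label{exist}
Problem \ref{P} has a unique solution $u(t)=S(t)u_0$. The closure $\cB$ of $S(2)L^2(\Om)$ in $L^2(\Om)$ is positively invariant and bounded in $C^{1,\alpha}(\bar\Om)$ for some $\alpha>0$. Moreover,
\begin{equation}\label{diss}
\int_0^\infty\|u_t\|_2^2\,dt\le C\qquad\text{for all }u_0\in\cB.
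\end{equation}
\end{theorem}
\begin{proof}
This is standard, and we recall the steps. By (\ref{F}) and (\ref{mon}), two solutions satisfy $\|v(t)-u(t)\|_2\le e^{Lt}\|v(0)-u(0)\|_2$. Testing with the positive part of a difference gives the comparison principle.

Take $\zeta(x)=R-(x_1+R')^2$ with $R,R'$ such that $\zeta\ge1$ and $-\Delta_p\zeta\ge1$ on $\bar\Om$. Since $F(x,s)\operatorname{sgn}s\le C+L|s|$ and $p>2$, the function $\bar u=K(1+t^{-1/(p-2)})\zeta(x)$ is a supersolution and $-\bar u$ is a subsolution if $K$ is large. For bounded $u_0$ we truncate $F$ and apply the theory of Lipschitz perturbations of subdifferentials \cite{Brezis}. Comparison removes the truncation and gives $|u|\le\bar u$. General data are reached by density.

Thus for $t\ge1$ both $u$ and $F(\cdot,u)$ are bounded independently of $u_0$. We now use the gradient regularity theorem for the $p$-Laplacian \cite{DiB,Lieb}. It states that a bounded weak solution on $\Om\times(1,2]$, with a bounded right hand side and zero lateral data, lies in $C^{1,\alpha}(\bar\Om)$ at time $2$. The exponent and the norm depend only on these bounds, $p$ and $\Om$. Hence $\cB$ is bounded in $C^{1,\alpha}(\bar\Om)$. It is positively invariant because $S(t)$ is continuous. Finally,
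\[
\|u_t\|_2^2=-\frac d{dt}\int\Big(\frac1p|\nabla u|^p-\int_0^uF(x,s)\,ds\Big)dx,
\]
and the functional on the right is bounded on $\cB$. This gives (\ref{diss}).
\end{proof}

By interpolation, the norms $\|\cdot\|_q$, $1\le q\le\infty$, and $\|\cdot\|_{C^1}$ define H\"older equivalent metrics on $\cB$. The sets $\cE\subset\cB$ are compact in each of them.

For $k\ge0$ let $G_k(s)=(|s|-k)_+\operatorname{sgn}s$.

\begin{lemma}\label{diff}
Let $u,v$ be solutions, $w=v-u$ and $\tilde w=e^{-Lt}w$.

\noindent (a) For $k\ge0$ and $0\le t_1<t_2$,
\begin{equation}\label{trunc}
\|G_k(\tilde w(t_2))\|_2^2+c\int_{t_1}^{t_2}\|\nabla G_k(\tilde w)\|_p^p\,dt\le\|G_k(\tilde w(t_1))\|_2^2 .
\end{equation}
(b) Let $u(0),v(0)\in\cB$ and $m=(|\nabla u|+|\nabla v|)^{p-2}$. For $r\in\{2,3\}$ and $\phi\in C^\infty(\R^d)$,
\begin{equation}\label{loc}
\frac d{dt}\int\phi^2|w|^r+c\int\phi^2m|w|^{r-2}|\nabla w|^2\le rL\int\phi^2|w|^r+C\int m|\nabla\phi|^2|w|^r .
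\end{equation}
In particular, $\|w(t)\|_r\le e^{Lt}\|w(0)\|_r$.
\end{lemma}
\begin{proof}
(a) Test the difference of the equations with $e^{-Lt}G_k(\tilde w)$. This function has the sign of $w$, so by (\ref{F}) its product with $F(x,v)-F(x,u)-Lw$ is nonpositive. By (\ref{mon}) the diffusion term is at least $ce^{(p-2)Lt}\|\nabla G_k(\tilde w)\|_p^p$.

(b) Test with $\phi^2|w|^{r-2}w$. By (\ref{mon}) the term containing $\nabla\phi$ is at most $C\int m|\phi||\nabla\phi||w|^{r-1}|\nabla w|$, and we apply the Young inequality.
\end{proof}

\section{Tools from the theory of dynamical systems}\label{s4}

By Theorem \ref{exist}, $\cA=\bigcap_{t\ge0}S(t)\cB$ is the global attractor: it is compact and invariant, and it attracts $L^2(\Om)$ uniformly.

\begin{definition}
The Kolmogorov entropy $\mathbb H_\e(K,X)$ of a compact set $K$ in a normed space $X$ is the logarithm of the least number of balls of radius $\e$ that cover $K$. The fractal dimension of $K$ is $\limsup_{\e\to0}\mathbb H_\e(K,X)/\log(1/\e)$.
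\end{definition}

\begin{definition}
An exponential attractor is a compact, positively invariant set $\cM$, $\cA\subset\cM\subset\cB$, of finite fractal dimension, such that $\operatorname{dist}(S(t)u_0,\cM)\le Ce^{-ct}$ for all $u_0\in L^2(\Om)$ and $t\ge2$, with $C,c>0$ independent of $u_0$.
\end{definition}

It does not matter which of the norms $\|\cdot\|_q$, $\|\cdot\|_{C^1}$ is used in the second definition. The next lemma is the usual construction, cf.\ \cite{EMZ,MP}.

\begin{lemma}\label{cover}
Suppose that there are $T,\e_0>0$ and $N\ge2$ with the following property. If $D\subset\cB$ has diameter at most $\e\le\e_0$ in $L^3(\Om)$, then $S(T)D$ is a union of at most $N$ sets of diameter at most $\e/2$. Then an exponential attractor exists.
\end{lemma}
\begin{proof}
By induction, $S(iT)\cB$ is a union of at most $N_0N^i$ sets of diameter at most $2^{-i}\e_0$. Let $E_i$ consist of one point from each of them, and put $\cM_0=\cA\cup\bigcup_{i,j\ge0}S(jT)E_i$. For every $n$, all but at most $n^2N_0N^n$ points of $\cM_0$ lie in $S(nT)\cB$. Hence $\cM_0$ is compact and has dimension at most $\log_2N$. Also, $S(T)\cM_0\subset\cM_0$, and $S(t)\cB$ lies within $2^{-i}\e_0$ of $\cM_0$ for $t\ge iT$. By (\ref{diss}) and Lemma \ref{diff}, the map $(t,u_0)\mapsto S(t)u_0$ is H\"older continuous on $[0,T]\times\cB$. So $\cM=\bigcup_{0\le t\le T}S(t)\cM_0$ has the required properties.
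\end{proof}

For $l>0$ let $Q_l=\Om\times(0,l)$. Our space of $l$-trajectories is
\[
W_l=\{z\in L^2(0,l;H_0^1(\Om))\cap L^{3+6/d}(Q_l):\ z_t\in L^2(0,l;H^{-1}(\Om))\}.
\]
It is compactly embedded in $L^2(Q_l)$ by the Aubin--Lions lemma, and hence in $L^3(Q_l)$ by interpolation.

In Section \ref{s6} we also need the following theorem.

\begin{theorem}[Birman and Solomyak \cite{BS}]\label{BS}
Let $1\le r<\infty$ and $1/r>1/p-1/d$. For all $R,\delta>0$, the set $\{y\in W_0^{1,p}(\Om):\|\nabla y\|_p\le R\}$ can be covered by at most $\exp(C(R/\delta)^d)$ balls of radius $\delta$ in $L^r(\Om)$, where $C=C(\Om,p,r)$.
\end{theorem}

\section{Existence of an exponential attractor}\label{s5}

\begin{theorem}\label{main}
Assume (\ref{F}) and (\ref{H}). Then the semigroup associated with Problem \ref{P} has an exponential attractor. In particular, $\cA$ has a finite fractal dimension in $C^1(\bar\Om)$ and in every $L^q(\Om)$.
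\end{theorem}

\begin{proof}
We check the assumption of Lemma \ref{cover}. The set $Z$ is compact, so there is $\beta>0$ with $F_s\le-2\beta$ on $Z$. Fix $l>0$ by
\[
3e^{-2\beta l}=\tfrac1{16}.
\]
We call a solution $u$ \emph{$\theta$-close} to $\psi\in\cE$ if $u(0)\in\cB$ and $\|u(t)-\psi\|_{C^1}\le\theta$ for $0\le t\le l$. As before, $w=v-u$.

\medskip\noindent
{\it Step 1. Decay near a critical point.} Let $\psi\in\cE$, $x_0\in\bar\Om$ and $\nabla\psi(x_0)=0$. We claim that there are $\rho,\theta_0,C>0$ and a function $\omega(\theta)$, tending to $0$ as $\theta\to0$, such that
\begin{equation}\label{decay}
\int\phi^2|w(l)|^3\le\frac1{16}\int\phi^2|w(0)|^3+C\int_0^l\!\!\int(|\nabla\psi|+\omega(\theta))^{p-2}|\nabla\phi|^2|w|^3
\end{equation}
whenever $\phi\in C_c^\infty(B_\rho(x_0))$, $0<\theta\le\theta_0$, and $u,v$ are $\theta$-close to $\psi$.

\smallskip
Put $s_0=\psi(x_0)$, and let $F^0,\nabla_xF^0,F_s^0$ denote the values at $(x_0,s_0)$. We choose numbers $a,\Lambda$, a vector $b$ and a function $\eta(t)$ as follows.
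\begin{itemize}
\item If $(x_0,s_0)\in Z$, we take $a=0$, $b=0$, $\Lambda=-\beta$ and $\eta\equiv1$.
\item Otherwise $(F^0,\nabla_xF^0)\neq0$. We take $\Lambda=L$, $\eta(t)=e^{-2(L+\beta)t}$, and $a,b$ such that $\gamma aF^0+b\cdot\nabla_xF^0=3L+2\beta+1$.
\end{itemize}
In both cases $F_s\le\Lambda$ in a neighbourhood of $(x_0,s_0)$ in $\bar\Om\times\R$, and
\begin{equation}\label{choice}
\min_{[0,l]}\big(\gamma aF^0+b\cdot\nabla_xF^0-F_s^0\eta+\eta'\big)>0,\qquad \eta(l)e^{2\Lambda l}=e^{-2\beta l}.
\end{equation}

Extend $u$ and $v$ by zero outside $\Om$. For $0<k\le k_0:=4\theta/\eta(l)$, $x\in B_\rho(x_0)\cap\bar\Om$ and $t\in[0,l]$, put $\kappa=1-ka$, $x'=x_0+\kappa(x-x_0)+kb$ and
\[
U_k(x,t)=s_0+\kappa^{-\gamma}(u(x',t)-s_0)+k\eta(t).
\]
Below, $o(1)$ denotes quantities that tend to zero as $\rho+\theta\to0$, uniformly in $x,t,k,u,v$. We have
\[
x'-x=k(b+o(1)),\qquad \kappa^{-\gamma}=1+k(\gamma a+o(1)),\qquad u(x',t)=s_0+o(1).
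\]
Since $\nabla\psi(x_0)=0$, the extended functions $u(t)$ and $v(t)$ have Lipschitz constants $o(1)$ on a ball about $x_0$ that contains $x$ and $x'$. Therefore
\begin{equation}\label{expand}
\begin{gathered}
u(x',t)=u(x,t)+k\,o(1),\qquad w(x',t)=w(x,t)+k\,o(1),\\
U_k(x,t)=u(x,t)+k(\eta(t)+o(1)).
\end{gathered}
\end{equation}
Where $x,x'\in\Om$, Lemma \ref{sym} and the Taylor formula give
\begin{align*}
\partial_tU_k-\Delta_pU_k-F(x,U_k)&=\kappa^{-\gamma}F(x',u(x',t))-F(x,U_k)+k\eta'\\
&=k\big(\gamma aF^0+b\cdot\nabla_xF^0-F_s^0\eta+\eta'+o(1)\big).
\end{align*}
We now fix $\rho$ and $\theta_0$ so small that the following hold for $\theta\le\theta_0$.
\begin{itemize}
\item[(i)] $\partial_tU_k-\Delta_pU_k\ge F(x,U_k)$ where $x,x'\in\Om$. This follows from (\ref{choice}).
\item[(ii)] $\frac12k\eta\le U_k-u\le\frac32k\eta$. This follows from (\ref{expand}).
\item[(iii)] $v<U_k$ if $x\in\partial\Om$ or $x'\notin\Om$. Indeed, $w$ then vanishes at $x$ or at $x'$, so $w(x,t)=k\,o(1)$, and we use (ii).
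\item[(iv)] $F_s(x,s)\le\Lambda$ for all $s$ between $U_k(x,t)$ and $v(x,t)$.
\end{itemize}

Let $z_k=(v-U_k)_+$. By (iii), the support of $\phi^2z_k$ is a compact subset of $\{x:x,x'\in\Om\}\times[0,l]$. So it is an admissible test function both in the equation for $v$ and in (i). Subtracting, and using (iv), (\ref{mon}) and the Young inequality as in Lemma \ref{diff}(b), we get
\[
\frac d{dt}\int\phi^2z_k^2\le2\Lambda\int\phi^2z_k^2+C\int(|\nabla v|+|\nabla U_k|)^{p-2}|\nabla\phi|^2z_k^2 .
\]
On $\{z_k>0\}$ we have $\nabla U_k=\kappa^{1-\gamma}\nabla u(x',t)$ with $x'\in\Om$ and $|x'-x|\le C\theta$. Since $\nabla\psi$ is uniformly continuous, $|\nabla v|+|\nabla U_k|\le C(|\nabla\psi(x)|+\omega(\theta))$ there, with $\omega(\theta)\to0$. The Gronwall lemma yields
\begin{equation}\label{eachk}
\int\phi^2z_k(l)^2\le e^{2\Lambda l}\int\phi^2z_k(0)^2+C\int_0^l\!\!\int(|\nabla\psi|+\omega(\theta))^{p-2}|\nabla\phi|^2z_k^2 .
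\end{equation}
By (ii), $(w-\frac32k\eta)_+\le z_k\le(w-\frac12k\eta)_+$. Both bounds vanish for $k\ge k_0$, because $|w|\le2\theta$. Hence
\[
\frac{2}{9\eta(t)}\,w_+^3\le\int_0^{k_0}z_k^2\,dk\le\frac2{3\eta(t)}\,w_+^3 .
\]
We integrate (\ref{eachk}) over $k\in(0,k_0)$. As $\eta(0)=1$ and $3\eta(l)e^{2\Lambda l}=1/16$, we obtain (\ref{decay}) with $w_+$ in place of $|w|$. Exchanging $u$ and $v$ and adding the two inequalities proves the claim.

\medskip\noindent
{\it Step 2. The $l$-trajectories near an equilibrium.} We claim that for every $\psi\in\cE$ there are $\theta,C>0$ and $\chi\in C^\infty(\R^d)$ such that any two solutions $\theta$-close to $\psi$ satisfy
\begin{align}
\|w(l)\|_3&\le\tfrac12\|w(0)\|_3+C\|\chi w\|_{L^3(Q_l)},\label{squeeze}\\
\|\chi w\|_{W_l}&\le C\|w(0)\|_3.\label{smooth}
\end{align}
Inequalities of the type (\ref{squeeze}) are familiar from \cite{CL}.

\smallskip
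Cover the compact set $\Sigma=\{x\in\bar\Om:\nabla\psi(x)=0\}$ by finitely many balls $B_1,\dots,B_n$ from Step 1. Take smooth functions $\phi_0,\dots,\phi_n$ with $\sum\phi_i^2=1$ on $\bar\Om$, $\supp\phi_i\subset B_i$ for $i\ge1$, and $\supp\phi_0\cap\Sigma=\emptyset$. The weight $m$ in (\ref{loc}) is bounded. So (\ref{loc}) with $r=3$, multiplied by $t$ and integrated, gives
\[
\int\phi_0^2|w(l)|^3\le C\int_0^l\!\!\int_{\Om\cap\supp\phi_0}|w|^3 .
\]
We add the inequalities (\ref{decay}) for $\phi_1,\dots,\phi_n$, with $\omega$ the largest of the corresponding functions. For all small $\theta$ we get
\[
\|w(l)\|_3^3\le\frac1{16}\|w(0)\|_3^3+C_1\int_0^l\!\!\int\Big((|\nabla\psi|+\omega(\theta))^{p-2}+\mathbf 1_{\supp\phi_0}\Big)|w|^3 ,
\]
where $C_1$ does not depend on $\theta$. Choose $\delta>0$ such that
\[
|\nabla\psi|\ge2\delta\ \text{ on }\bar\Om\cap\supp\phi_0,\qquad C_1(3\delta)^{p-2}\,l\,e^{3Ll}\le\tfrac1{16}.
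\]
Then fix $\theta\le\delta/2$ with $\omega(\theta)\le\delta$. Let $0\le\chi\le1$ be a smooth function which, in $\bar\Om$, equals $1$ where $|\nabla\psi|\ge2\delta$ and $0$ where $|\nabla\psi|\le\delta$.

Since $\|w(t)\|_3\le e^{Lt}\|w(0)\|_3$, the set $\{|\nabla\psi|<2\delta\}$ contributes at most $\frac1{16}\|w(0)\|_3^3$ to the last term. Its complement contributes at most $C\|\chi w\|_{L^3(Q_l)}^3$. Taking cube roots we obtain (\ref{squeeze}).

To prove (\ref{smooth}), we use (\ref{loc}) with $\phi\equiv1$:
\[
\int_0^l\!\!\int m|\nabla w|^2\le C\|w(0)\|_3^2,\qquad\int_0^l\!\!\int m|w||\nabla w|^2\le C\|w(0)\|_3^3 .
\]
On the support of $\chi$ we have $m\ge(\delta/2)^{p-2}$. The first estimate thus bounds $\chi w$ in $L^2(0,l;H_0^1)$ by $C\|w(0)\|_3$. The second one bounds $|\chi w|^{3/2}$ in $L^2(0,l;H_0^1)\cap L^\infty(0,l;L^2)$ by $C\|w(0)\|_3^{3/2}$. This space is embedded in $L^{2+4/d}(Q_l)$ \cite[Chapter I]{DiB}, whence $\|\chi w\|_{L^{3+6/d}(Q_l)}\le C\|w(0)\|_3$. Finally, we test the difference of the equations with $\chi\Theta$, $\Theta\in C_c^\infty(\Om)$. By (\ref{mon}) and the boundedness of $m,u,v$,
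\[
|((\chi w)_t,\Theta)|\le C\big(\|m^{1/2}\nabla w\|_2+\|w\|_2\big)\|\nabla\Theta\|_2 .
\]
This bounds $(\chi w)_t$ in $L^2(0,l;H^{-1})$ and proves (\ref{smooth}).

\medskip\noindent
{\it Step 3. Solutions are near equilibria most of the time.} By compactness there are finitely many $\psi_j\in\cE$, with $\theta_j,\chi_j$ from Step 2, such that the $C^1$-balls of radii $\theta_j/4$ about $\psi_j$ cover $\cE$. Let $I_i=[il,(i+1)l]$. We call $I_i$ \emph{quiet} for a solution $u$ if $u(il+\cdot)$ is $(\theta_j/2)$-close to $\psi_j$ for some $j$.

There is $\sigma>0$ such that, for $u(0)\in\cB$, the interval $I_i$ is quiet whenever $\int_{I_i}\|u_t\|_2^2\le\sigma$. Otherwise there are solutions $u^n$ in $\cB$ for which $I_0$ is not quiet and $\int_0^l\|u_t^n\|_2^2\to0$. Along a subsequence, $u^n(0)\to\psi\in\cB$. Then $u^n(t)\to\psi$ uniformly on $[0,l]$, in $L^2$ and hence in $C^1$. By the continuity of $S(t)$ we have $\psi\in\cE$. So $I_0$ is quiet for large $n$, a contradiction.

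In view of (\ref{diss}) there is an integer $n_0$ such that every solution starting in $\cB$ has at most $n_0$ intervals that are not quiet.

\medskip\noindent
{\it Step 4. The covering.} Choose $n>n_0$ with $2^{n_0-n}e^{n_0Ll}\le1/4$, and put $T=nl$. Choose $\e_0>0$ such that any two solutions starting in $\cB$ at $L^3$-distance at most $\e_0$ stay at $C^1$-distance at most $\min_j\theta_j/2$ on $[0,T]$. This is possible by Lemma \ref{diff} and the equivalence of the metrics on $\cB$.

Let $D\subset\cB$ have $L^3$-diameter at most $\e\le\e_0$, and fix a solution $u^0$ starting in $D$. Let $J$ be the set of $i<n$ for which $I_i$ is quiet for $u^0$, with corresponding indices $j(i)$. On each such interval, all solutions starting in $D$ are $\theta_{j(i)}$-close to $\psi_{j(i)}$. For two of them we apply (\ref{squeeze}) on these intervals, and the bound with the factor $e^{Ll}$ on the remaining ones. This gives
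\begin{equation}\label{final}
\|w(T)\|_3\le\frac\e4+C\sum_{i\in J}\|\chi_{j(i)}w(il+\cdot)\|_{L^3(Q_l)} .
\end{equation}
By (\ref{smooth}), as $u(0)$ ranges over $D$, each of the functions $\e^{-1}\chi_{j(i)}(u-u^0)(il+\cdot)$ stays in a fixed ball of $W_l$. This ball is precompact in $L^3(Q_l)$. Hence $D$ splits into at most $N$ subsets, with $N$ independent of $D$ and $\e$, on each of which the last term of (\ref{final}) is at most $\e/4$. Their images under $S(T)$ have diameters at most $\e/2$, and Lemma \ref{cover} applies.
\end{proof}

\begin{corollary}
Let $f\in C^1(\R)$ with $f'$ bounded above, and let $g\in C^1(\R^d)$. For $F=f(u)+g(x)$ an exponential attractor exists if
\[
x\in\bar\Om,\quad\nabla g(x)=0,\quad f(s)+g(x)=0\qquad\Longrightarrow\qquad f'(s)<0 .
\]
In particular, it exists for every such $f$ if $g$ has no critical points in $\bar\Om$, and for $g=0$ if $f$ has no zeros.
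\end{corollary}

\section{Kolmogorov entropy of the global attractor}\label{s6}

In this section we do not assume (\ref{H}).

\begin{theorem}\label{entropy}
Let $\mu=d(p-2)/p$.

\noindent (a) Under assumption (\ref{F}), $\mathbb H_\e(\cA,L^\infty(\Om))\le C\e^{-\mu}$ for $0<\e\le1$.

\noindent (b) If, moreover, $F=f(u)$ and $f(0)=0<f'(0)$, then for all $1\le q\le\infty$ and all small $\e$,
\[
c\,\e^{-\mu}\le\mathbb H_\e(\cA,L^q(\Om))\le C\e^{-\mu},\qquad c>0 .
\]
\end{theorem}

\begin{proof}
For (a) we combine (\ref{trunc}) with the pigeonhole principle and a level iteration of De Giorgi type. A finite family $\cU$ of solutions on $[0,2]$ is called \emph{$(t,k,E)$-tracked} if there is a solution $v$ on $[t,2]$ such that
\[
\|G_k(e^{-Lt}(u(t)-v(t)))\|_2\le E\qquad\text{for all }u\in\cU .
\]
By (\ref{trunc}), the same inequality then holds at all later times.

\medskip\noindent
{\it Step 1. Refining a family.} Let $r\ge2$ be as in Theorem \ref{BS}. Let $\cU$ be $(t,k,E)$-tracked, and let $0<\tau\le2-t$, $0<\sigma\le1/2$, $\delta>0$ and $h>0$. We claim that there is a $(t+\tau,\,k+h,\,h^{1-r/2}\delta^{r/2})$-tracked subfamily $\cU'$ with
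\begin{equation}\label{cost}
\log\frac{|\cU|}{|\cU'|}\le2\sigma+C\Big(\frac{E^{2/p}}{(\sigma\tau)^{1/p}\,\delta}\Big)^d .
\end{equation}
For $r=2$ we may also take $h=0$, and the third parameter is then $\delta$.

Put $\tilde w_u(s)=e^{-Ls}(u(s)-v(s))$ and average (\ref{trunc}) over $u\in\cU$. There is a time $t'\in(t,t+\tau)$ at which the mean of $\|\nabla G_k(\tilde w_u(t'))\|_p^p$ is at most $E^2/(c\tau)$. After discarding a fraction at most $\sigma$ of the family, each of these numbers is at most $E^2/(c\sigma\tau)$. By Theorem \ref{BS} there are $\zeta\in L^r(\Om)$ and a subfamily $\cU'$ satisfying (\ref{cost}) such that
\[
\|G_k(\tilde w_u(t'))-\zeta\|_r\le\delta\qquad\text{for }u\in\cU' .
\]
Let $v'$ be the solution that starts at time $t'$ from $v(t')+e^{Lt'}\zeta$. Then $e^{-Lt'}(u-v')(t')=\tilde w_u(t')-\zeta$, and
\[
|G_{k+h}(\tilde w_u(t')-\zeta)|^2\le\big(|G_k(\tilde w_u(t'))-\zeta|-h\big)_+^2\le h^{2-r}|G_k(\tilde w_u(t'))-\zeta|^r .
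\]
Integrating over $\Om$ proves the claim.

\medskip\noindent
{\it Step 2. Approximation in $L^2$.} Let $0<\e\le1$. Take finitely many points of $\cA$ at mutual $L^\infty$-distances greater than $2e^{2L}\e$. By invariance they are the values at $t=2$ of a family $\cU$ of solutions starting in $\cA$. To prove (a) it suffices to show that $\log|\cU|\le C\e^{-\mu}$.

The family is $(0,0,2^n\e)$-tracked by any of its members, for some integer $1\le n\le C+\log_2(1/\e)$. For $j=n,n-1,\dots,1$ we apply Step 1 with
\[
r=2,\quad h=0,\quad\sigma=\tfrac12,\quad E=2^j\e,\quad\delta=2^{j-1}\e,\quad\tau=c_12^{-j(p-2)/2},
\]
where $c_1=(\sum_{j\ge1}2^{-j(p-2)/2})^{-1}$. The right hand side of (\ref{cost}) is at most $1+C\e^{-\mu}2^{-j\mu/2}$. We obtain a $(1,0,\e)$-tracked subfamily $\cU_0$ with
\[
\log(|\cU|/|\cU_0|)\le n+C\e^{-\mu}\le C\e^{-\mu}.
\]

\medskip\noindent
{\it Step 3. Approximation in $L^\infty$.} Fix $r>p$ with $1/r>1/p-1/d$, and define $K>1$ by $K^{2/p-2/r}=8$. Put
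\[
t_j=2-2^{-j},\qquad k_j=(1-2^{-j})\e,\qquad E_j=K^{-j}\e\qquad(j\ge0).
\]
Given a $(t_j,k_j,E_j)$-tracked family $\cU_j$, we apply Step 1 with
\[
\tau=\sigma=2^{-j-1},\qquad h=2^{-j-1}\e,\qquad\delta=(E_{j+1}^2h^{r-2})^{1/r}\ge2^{-j-1}K^{-2(j+1)/r}\e .
\]
This gives a $(t_{j+1},k_{j+1},E_{j+1})$-tracked family $\cU_{j+1}\subset\cU_j$. Moreover,
\[
\frac{E_j^{2/p}}{(\sigma\tau)^{1/p}\delta}\le C\e^{2/p-1}\big(4K^{2/r-2/p}\big)^j=C\e^{-\mu/d}\,2^{-j},
\]
so the bounds (\ref{cost}) are summable in $j$. The decreasing sequence of finite families $\cU_j$ stabilizes at a nonempty family $\cU_\infty$ with $\log(|\cU|/|\cU_\infty|)\le C\e^{-\mu}$.

Let $u,u'\in\cU_\infty$. Since $k_j\le\e$, comparing both solutions with the $j$-th tracking solution at time $2$ gives
\[
\|G_{2\e}(e^{-2L}(u(2)-u'(2)))\|_2\le2E_j\qquad\text{for every }j.
\]
Thus $\|u(2)-u'(2)\|_\infty\le2e^{2L}\e$, which forces $u=u'$. So $|\cU_\infty|=1$, and (a) is proved.

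\medskip\noindent
{\it Step 4. The lower bound.} For (b) it remains to bound the entropy in $L^1$ from below. As in \cite{EZ,EO07} we pack small bumps, but we need no explicit solutions. Since $p>2$, there are $s_1>0$ and $\lambda_\pm>0$ with
\[
\lambda_-\le f'\le\lambda_+\ \text{ on }[0,s_1],\qquad p\lambda_->2\lambda_+ .
\]
Let $y_0\in C_c^\infty(\Om)$ and $0\le y_0\le s_1$. For $t\le0$ let $y(x,t)$ solve the ordinary differential equation $y_t=f(y)$ with $y(\cdot,0)=y_0$. Then $0\le y\le s_1$, $y(t)\in C_c^1(\Om)$, and $|\nabla y(t)|\le e^{\lambda_-t}|\nabla y_0|$.

Let $u_n$ be the solution of (\ref{eq}) with $u_n(-n)=y(-n)$. We compare it with $0$ and with the solution of $Y'=f(Y)$, $Y(0)=s_1$. This shows that $0\le u_n\le s_1$ on $[-n,0]$. Since $A(\xi)\cdot(\zeta-\xi)\le|\zeta|^p/p$, we have
\[
\frac12\frac d{dt}\|u_n-y\|_2^2\le\lambda_+\|u_n-y\|_2^2+\frac1p\,e^{p\lambda_-t}\|\nabla y_0\|_p^p .
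\]
The function $e^{(p\lambda_--2\lambda_+)t}$ is integrable on $(-\infty,0)$. Hence $\|u_n(0)-y_0\|_2^2\le C\|\nabla y_0\|_p^p$ uniformly in $n$. The distance of $u_n(0)$ from $\cA$ tends to zero, so
\begin{equation}\label{dist}
\operatorname{dist}_{L^2}(y_0,\cA)\le C\|\nabla y_0\|_p^{p/2}.
\end{equation}

Fix a nonzero $\zeta\in C_c^\infty(B_1(0))$ with $0\le\zeta\le1$. For small $\rho$ take $N\ge c\rho^{-d}$ disjoint balls $B_\rho(x_i)\subset\Om$. For $0<h\le s_1$ and $\nu\in\{0,1\}^N$ put
\[
y_\nu(x)=h\sum_{i=1}^N\nu_i\,\zeta\Big(\frac{x-x_i}\rho\Big).
\]
By the Hoeffding inequality, a Hamming ball of radius $N/4$ contains at most $2^Ne^{-N/8}$ vectors. So there are at least $e^{N/8}$ vectors $\nu$, any two of which differ in at least $N/4$ places. For two of them $\|y_\nu-y_{\nu'}\|_1\ge c_2h$, while (\ref{dist}) gives $\operatorname{dist}_{L^1}(y_\nu,\cA)\le C_2(h/\rho)^{p/2}$.

Take $\rho=Rh^{(p-2)/p}$, with $R$ fixed so that $C_2R^{-p/2}\le c_2/4$. For all small $h$ the attractor then contains at least $\exp(ch^{-\mu})$ points at mutual $L^1$-distances at least $c_2h/2$. This proves (b).
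\end{proof}

In one space dimension the two theorems give a complete alternative.

\begin{corollary}
Let $d=1$, and let $F=f(u)$ satisfy (\ref{F}) and have only simple zeros. If $f(0)=0<f'(0)$, then the entropy of $\cA$ has the exact order $\e^{-(p-2)/p}$ in every $L^q(\Om)$. In all other cases an exponential attractor exists.
\end{corollary}
\begin{proof}
By Theorems \ref{main} and \ref{entropy}, it suffices to show that (\ref{H}) can fail only if $f(0)=0<f'(0)$. If (\ref{H}) fails, there are $\psi\in\cE$ and $x_0\in\bar\Om$ with $\psi'(x_0)=0$ and $f(s_0)=0<f'(s_0)$, where $s_0=\psi(x_0)$. The stationary equation has the first integral
\[
\frac{p-1}p|\psi'|^p+\int_{s_0}^\psi f(s)\,ds=0 .
\]
The integral is positive when $\psi$ is near $s_0$ and different from it. So the nonempty closed set $\{\psi=s_0\}$ is also open in $\bar\Om$, and $\psi\equiv s_0$. The boundary condition gives $s_0=0$.
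\end{proof}

\section{Conclusions and some open problems}\label{s7}

We have shown that the degeneracy of the $p$-Laplacian can produce an infinite dimensional attractor only if some equilibrium has a critical point at which $F=0$, $\nabla_xF=0$ and $F_s\ge0$. We have also found the largest possible order of the entropy, which is the same in all Lebesgue norms. Several questions remain.

First, we have proved that (\ref{H}) is necessary only for $d=1$ and $F=f(u)$ with simple zeros. Let $d\ge2$, and let $f$ be bistable with its unstable zero at $s_0\ne0$. Theorem \ref{main} applies unless some equilibrium has a critical point at the level $s_0$. We do not know what happens if one does.

Second, for $F=f(u)+g(x)$ with a Morse function $g$, condition (\ref{H}) restricts the equilibria at only finitely many points of $\bar\Om$. It seems likely that it holds for generic $g$, but we have not proved this.

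Finally, Steps 2 and 3 of the proof of Theorem \ref{main} use compactness and give no explicit bound on the dimension. It would be of interest to know how fast the dimension grows as $\delta\to0$ in the example of the Introduction. Our argument also relies on the scalar structure of (\ref{eq}), so it does not apply to power-law fluids without Newtonian viscosity.

\end{document}
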